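\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\leg}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{Normal Rulings and the Topology of Exact Lagrangian Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every exact Lagrangian filling of a Legendrian knot, decomposable or not, gives rise to a normal ruling that has the same Euler characteristic and is oriented exactly when the filling is orientable. We deduce that a plus-adequate knot is non-orientably fillable if and only if it is not positive, and that all fillings of an alternating knot are homeomorphic. We also prove the conjecture of Chen, Crider-Phillips, Reinoso, Sabloff, and Yao that a torus knot is non-orientably fillable only if it is a negative two-strand torus knot, and we extend their classification of fillable pretzel knots to arbitrary fillings and to any number of strands.
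\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Which surfaces occur as exact Lagrangian fillings of a Legendrian knot $\leg$ in the standard contact $\rr^3$, and how much of the answer is dictated by the smooth knot type? In this paper a \dfn{filling} is always embedded, exact, and Lagrangian. A smooth knot is \dfn{(non-orientably) fillable} if one of its Legendrian representatives has a (non-orientable) filling, and we refer to any such surface as a filling of the smooth knot.

The genus of an orientable filling is determined by the Thurston-Bennequin number \cite{chantraine}. For a non-orientable filling $L$, that number determines only the sum of $\chi(L)$ and the normal Euler number $e(L)$. Following work of Atiponrat \cite{atiponrat} and of Capovilla-Searle and Traynor \cite{cst}, such fillings were studied systematically by Chen, Crider-Phillips, Reinoso, Sabloff, and Yao \cite{ccrsy}. They decided which plus-adequate knots, and most of the torus and $3$-strand pretzel knots, have non-orientable fillings that are \dfn{decomposable}, meaning built from Legendrian isotopies, $0$-handles, and $1$-handles. Their main obstruction is a normal ruling that is carried along the handle decomposition and records the topology of the filling. For a general filling they show that some ruling exists, but not how it is related to the surface.

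Our main result is that no handle decomposition is needed.

\begin{thm}
\label{thm:main}
Let $L$ be any filling of a Legendrian knot $\leg$. Every front diagram of $\leg$ has a normal ruling $\rho$ such that $\chi(\rho)=\chi(L)$, and such that $\rho$ is oriented if and only if $L$ is orientable.
\end{thm}

By a theorem of Rutherford, the Kauffman and HOMFLY polynomials of a knot therefore supply a finite list of candidates for the topology and the normal Euler number of its fillings; see Corollary~\ref{cor:poly}. As a first application, we remove the decomposability hypothesis from \cite[Theorems 1.3, 1.4, and 5.1]{ccrsy}. Recall that positive knots and alternating knots are plus-adequate.

\begin{thm}
\label{thm:adequate}
A plus-adequate knot is non-orientably fillable if and only if it is not positive.
\end{thm}

For alternating knots we determine the topology of every filling. The signature $\sigma$ is normalized to be $-2$ on the right-handed trefoil.

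\begin{thm}
\label{thm:alternating}
Let $K$ have a reduced alternating diagram with $n_-$ negative crossings. Every filling $L$ of $K$ satisfies
\[ b_1(L)=n_--\sigma(K), \qquad e(L)=2n_-, \]
and $L$ is orientable if and only if $n_-=0$. Moreover, $L$ minimizes $b_1$ among smooth surfaces in $B^4$ with boundary $K$ and normal Euler number $2n_-$.
\end{thm}

The last assertion was proved in \cite[Proposition 5.2]{ccrsy} for decomposable fillings whose ruling switches at every crossing.

Next, we prove \cite[Conjecture 6.3]{ccrsy}. For negative torus knots $T(p,q)$ with $q\geq4$ even, that paper excludes decomposable fillings when $4\mid q$, and leaves the case $q\equiv2\pmod 4$ open even for decomposable fillings.

\begin{thm}
\label{thm:torus}
Let $p$ and $q$ be coprime with $|p|>q\geq2$. The torus knot $T(p,q)$ is non-orientably fillable if and only if $p<0$ and $q=2$. If $p<0$ and $q>2$, it has no filling of any kind.
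\end{thm}

Finally, consider pretzel knots whose entries have absolute value at least $2$. As in \cite{ccrsy}, signs are chosen so that $P(-1,-1,-1)$ is the right-handed trefoil. The standard diagram is plus-adequate unless exactly one entry is positive, so that is the only case not covered by Theorem~\ref{thm:adequate}.

\begin{thm}
\label{thm:pretzel}
Let $K=P(q,-p_1,\dots,-p_n)$ be a knot with $n\geq 2$ and $q,p_i\geq2$, and suppose that $p=\min_i p_i$ is not $q+1$. Then $K$ has a decomposable filling. If
\begin{enumerate}
\item all entries are odd and $p\geq q$, or
\item $n=2$, $p\leq q$, and $\max(p_1,p_2)$ is even,
\end{enumerate}
then every filling of $K$ is orientable. In all other cases, $K$ has a non-orientable decomposable filling.
\end{thm}

For $n=2$ and decomposable fillings, this criterion is in \cite[Theorem 1.6]{ccrsy}, which also excludes $p=q+1$. We show that the excluded $3$-strand family contains both fillable and non-fillable knots.

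\begin{prop}
\label{prop:exceptional}
Let $K=P(q,-q-1,-r)$ with $q\geq2$ and $r\geq q+1$ odd. If $r\leq q+3$, then $K$ is not fillable. If $r\geq q+4$, then every filling of $K$ is a M\"obius band, and one exists once $r$ is sufficiently large in terms of $q$.
\end{prop}

This does not complete the pretzel classification. For each $q$, finitely many $r$ remain undecided, and we do not treat $p=q+1$ when $n\geq3$.

To prove Theorem~\ref{thm:main}, we show that the augmentations induced by local systems on $L$, together with all augmentations homotopic to them, are dense in an irreducible component of the ungraded augmentation variety. We compute the dimension of this component and compare it with Henry and Rutherford's decomposition of the variety by rulings \cite{hr}. Orientability is detected by the base point variable, as in the work of Leverson \cite{leverson}.

The use of the torus of local systems to obstruct fillings comes from Gao and Rutherford \cite{gr}, who treat orientable fillings. In the ungraded setting, Capovilla-Searle, Hughes, and Weng \cite{chw} relate such tori and the ruling decomposition to cluster structures for decomposable fillings of $2$-bridge links. Capovilla-Searle and Pan \cite{cp} determine which ruling polynomials occur, with examples in which rulings match components of the augmentation variety. As noted in \cite{ccrsy}, the ungraded Seidel isomorphism used in \cite{ls} also restricts the topology of the fillings of a given Legendrian.

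Section~\ref{sec:background} states the results that we quote. Theorem~\ref{thm:main} is proved in Section~\ref{sec:obstruct} and is turned into numerical constraints in Section~\ref{sec:euler}. Sections~\ref{sec:adequate}, \ref{sec:torus}, and~\ref{sec:pretzel} contain the applications to the three families of knots.

\section{Background}
\label{sec:background}

We follow the conventions of \cite{ccrsy}, whose results we cite by their arXiv numbering. Nothing in this section is new.

\subsection{The Normal Euler Number}

A filling $L$ of a knot $\leg$ is connected, since $\rr^4$ contains no closed exact Lagrangian. The group $H_1(L)=H_1(L;\zz)$ is free abelian of rank $b_1(L)=1-\chi(L)$, and the class $[\leg]\in H_1(L)$ vanishes exactly when $L$ is orientable. By \cite[Proposition 1.1]{ccrsy},
\begin{equation}
\label{eq:tb}
e(L)=b_1(L)-1-\tb(\leg).
\end{equation}

Any connected smooth surface $F\subset B^4$ bounded by a knot $K$ satisfies
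\begin{align}
e(F)&\equiv 2b_1(F) \pmod 4, \label{eq:whitney}\\
|e(F)/2-\sigma(K)|&\leq b_1(F), \label{eq:gl}\\
|e(F)|-4|\upsilon(K)|&\leq 2b_1(F). \label{eq:oss}
\end{align}
The first is Whitney's congruence \cite{massey}, applied after capping $F$ with a Seifert surface. The second is due to Gordon and Litherland \cite{gl}; its sign is fixed by the M\"obius filling of the left-handed trefoil, for which $e=6$ and $\sigma=2$. The third follows from the bound of Ozsv\'ath, Stipsicz, and Szab\'o \cite{oss}, where $\upsilon(K)=\Upsilon_K(1)$.

\subsection{Normal Rulings}

A \dfn{normal ruling} $\rho$ of a front is a set of crossings, called \dfn{switches}, with the following properties. After the switches are smoothed horizontally, every component has two cusps and no self-crossings, and so bounds a \dfn{ruling disk}. Each switch involves two distinct disks, and these are nested or disjoint in a thin vertical strip around it. If the front has $c$ right cusps and $\rho$ has $s$ switches, then $\chi(\rho)=c-s$. The ruling is \dfn{oriented} if every switch is a positive crossing, that is, if its two strands point in the same horizontal direction.

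Let $R_\leg(z)=\sum_\rho z^{1-\chi(\rho)}$, and let $R^o_\leg(z)$ be the same sum over oriented rulings. A Legendrian isotopy induces a bijection of rulings that preserves $\chi$ and the property of being oriented \cite{chp}.

Write $\br{D}\in\zz[a^{\pm1},z^{\pm1}]$ for the Dubrovnik form of the Kauffman polynomial of a diagram $D$. This regular isotopy invariant is $1$ on the round circle and is multiplied by $a$ when a positive curl is added. Its skein relation says that a front crossing minus the opposite crossing equals $z$ times the difference of the horizontal and vertical smoothings.

\begin{thm}[\cite{rutherford}]
\label{thm:rutherford}
Suppose that a Legendrian link $\leg$ has a normal ruling, and let $D$ be any diagram of its link type, with writhe $w$. Then $\tb(\leg)=w-\deg_a\br{D}-1$, this value is maximal in the link type, and $R_\leg(z)$ is the coefficient of the highest power of $a$ in $\br{D}$. Further, $R^o_\leg(z)$ is the coefficient of $a^{-\tb(\leg)-1}$ in the HOMFLY polynomial.
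\end{thm}

Thus all representatives of a knot $K$ that have a ruling share the same $\tb$ and the same ruling polynomials. We denote the latter by $R_K$ and $R_K^o$.

\subsection{Augmentations}

Let $\ff$ be the algebraic closure of $\ff_2$. We ignore all gradings. The Chekanov-Eliashberg algebra $(\alg,\partial)$ of a knot $\leg$ with one base point is the non-commutative $\ff_2$-algebra freely generated by the Reeb chords $a_1,\dots,a_N$ and an invertible element $t$, which does not commute with the chords; see \cite{nrssz}. We have $\partial t=0$. With the chords ordered by length, $\partial a_i$ lies in the subalgebra $\alg_{i-1}$ generated by $t^{\pm1},a_1,\dots,a_{i-1}$.

An \dfn{augmentation} to a commutative $\ff_2$-algebra is a unital homomorphism $\eps$ with $\eps\partial=0$. The augmentations to $\ff$ form an algebraic set $V\subset\ff^*\times\ff^N$.

For $\eps,\eps'\in V$, let $\Der(\eps,\eps')$ be the space of additive maps $\theta\colon\alg\to\ff$ satisfying
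\[\theta(xy)=\eps(x)\theta(y)+\theta(x)\eps'(y).\]
Evaluation on $t,a_1,\dots,a_N$ identifies it with $\ff^{N+1}$, and $\partial^*\theta=\theta\partial$ is a differential on it. The homology of the $N$-dimensional subcomplex $\Der_0(\eps,\eps')=\{\theta:\theta(t)=0\}$ is the \dfn{bilinearized contact cohomology} $LCH(\eps,\eps')$ of \cite{bc}.

The only Floer-theoretic input to Theorem~\ref{thm:main} is the Seidel isomorphism with twisted coefficients.

\begin{thm}[\cite{ehk,cdgg}]
\label{thm:seidel}
A filling $L$ of $\leg$ induces an augmentation $\Phi_L\colon\alg\to\ff_2[H_1(L)]$ with $\Phi_L(t)=[\leg]$. For a character $u\colon H_1(L)\to\ff^*$, put $\eps_u=u\circ\Phi_L$, and let $1$ denote the trivial character. Then $LCH(\eps_u,\eps_1)$ has the same dimension as the total homology of $L$ with coefficients twisted by $u$. That is,
\[
\dim LCH(\eps_u,\eps_1)=\begin{cases} b_1(L)+1 & u=1,\\ b_1(L)-1 & u\neq1.\end{cases}
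\]
\end{thm}

The untwisted isomorphism is proved in \cite{ekholm,dr}. The form above is \cite[Theorem 1.1]{cdgg} for an empty negative end, in the version developed in that paper with coefficients twisted along one of the two copies of $L$. In characteristic two, that theory requires no orientation data, and it holds without gradings when the Maslov class is non-zero \cite[\S1.1.1]{cdgg}. Its Floer complex is the cone of a map between the Morse complex and the bilinearized complex, and is free and acyclic over $\ff_2[\pi_1L]$. This ring is hereditary because $\pi_1L$ is free, so the complex is contractible and stays acyclic when $u$ is applied. See also \cite[\S3]{gr} for a detailed account with rank one local systems in the graded case.

\section{Normal Rulings from Arbitrary Fillings}
\label{sec:obstruct}

We first describe the piece of $V$ associated to a ruling, then the piece associated to a filling, and finally match the two.

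\subsection{Augmentations of Plat Fronts}

Suppose that $\leg$ is the Lagrangian resolution \cite{ng:computable} of a front in plat position with $c$ right cusps and $m$ crossings, so that $N=m+c$. Number the strands $1,\dots,2c$ from top to bottom, and let the $j$th crossing from the left involve strands $k_j$ and $k_j+1$. Place the base point on the loop at the top right cusp.

Let $v_1,\dots,v_{2c}$ be the standard basis vectors, and define a matrix $d_0$ by $d_0v_{2i}=v_{2i-1}$ and $d_0v_{2i-1}=0$. Let $B_k(x)$ be the identity matrix with the block in rows and columns $k,k+1$ replaced by $\left(\begin{smallmatrix}x&1\\1&0\end{smallmatrix}\right)$. Given values $x_1,\dots,x_m$ for the crossings, set
\[ d_j=B_{k_j}(x_j)^{-1}\,d_{j-1}\,B_{k_j}(x_j). \]
For the appropriate orientation of $\leg$, these values, a unit $\tau$ assigned to $t$, and arbitrary values at the right cusps define an augmentation exactly when
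\begin{gather}
(d_{j-1})_{k_j,k_j+1}=0 \quad (1\leq j\leq m), \label{eq:crossing}\\
(d_m)_{1,2}=\tau, \qquad (d_m)_{2i-1,2i}=1\quad(2\leq i\leq c). \label{eq:cusp}
\end{gather}
This is the usual matrix form of the differential; compare \cite{hr,nrssz}. Indeed, as long as \eqref{eq:crossing} holds, $d_j$ is strictly upper triangular. Its $(i,l)$ entry is the weighted count of partial disks that begin at a left cusp and are bounded by strands $i$ and $l$ just after the $j$th crossing. The equations then express the vanishing of $\eps\partial$ on the crossings and on the right cusps.

The next lemma is an ungraded counterpart of the existence of Sabloff's fundamental class \cite{sabloff:duality}.

\begin{lem}
\label{lem:square}
If $\eps\in V$ and $\theta\in\Der(\eps,\eps)$ satisfies $\partial^*\theta=0$, then $\theta(t)=0$.
\end{lem}

\begin{proof}
The map $\eps+\zeta\theta$ is an augmentation to $\ff[\zeta]/(\zeta^2)$. Squares in this ring lie in $\ff$, so it suffices to show that the value $\tau$ of this augmentation on $t$ is a square.

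We have $d_m=B^{-1}d_0B$ with $\det B=1$. Define $Q$ by $Qv_{2i}=v_{2i}$ and $Qv_{2i-1}=d_mv_{2i}$. This matrix is upper triangular, and $\det Q=\tau$ by \eqref{eq:cusp}. Since $d_m^2=0$, we have $d_mQ=Qd_0$, so $BQ$ commutes with $d_0$. Therefore $BQ$ preserves $\ker d_0$, and $d_0$ identifies its action on the quotient by $\ker d_0$ with its action on $\ker d_0$. It follows that $\tau=\det(BQ)$ is a square.
\end{proof}

\subsection{The Stratum of a Ruling}

The decomposition below is that of Henry and Rutherford \cite{hr}, and part (2) is a version of \cite[Theorem 1.2]{leverson} for a single ruling. Since we need both properties for the same strata, we give a proof, using Barannikov's normal form \cite{barannikov}.

\begin{prop}
\label{prop:strata}
The set $V$ is a disjoint union of irreducible constructible sets $W_\rho$, indexed by the normal rulings of the plat front, such that
\begin{enumerate}
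\item $\dim W_\rho=\frac12(N+2-\chi(\rho))$, and
\item the function $\eps\mapsto\eps(t)$ is constant on $W_\rho$ if and only if $\rho$ is oriented.
\end{enumerate}
\end{prop}

\begin{proof}
Call a matrix $\nu$ \dfn{simple} if $\{1,\dots,2c\}$ is partitioned into pairs $i<l$, each with a \dfn{weight} $w\in\ff^*$, so that $\nu v_l=wv_i$ and $\nu v_i=0$. Let $\mathcal U$ be the group of unipotent upper triangular matrices. Conjugation by $\mathcal U$ preserves the superdiagonal of a strictly upper triangular matrix. Starting from $\nu_0=d_0$ and $U_0=I$, we will write $d_j=U_j^{-1}\nu_jU_j$ with $\nu_j$ simple and $U_j\in\mathcal U$.

Put $k=k_j$. Equation \eqref{eq:crossing} says that $\nu_{j-1}$ does not pair $k$ with $k+1$. Suppose that it pairs $k$ with $i$, with weight $\alpha$, and $k+1$ with $l$, with weight $\beta$. Set
\[y=y_j=x_j+(U_{j-1})_{k,k+1}.\]
Then $U_{j-1}B_k(x_j)=B_k(y)U'$ with $U'\in\mathcal U$. So, up to conjugation by $U'$, the matrix $d_j$ represents $\nu_{j-1}$ in the basis where $v_k$ and $v_{k+1}$ are replaced by $v_k'=yv_k+v_{k+1}$ and $v_{k+1}'=v_k$. We make this matrix simple by adding multiples of earlier basis vectors to later ones. There are three cases.

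\textbf{Return: the two pairs are interlaced.} If $l<k<i$, do nothing. If $k<i<l$, add $(\beta y/\alpha)v_i$ to $v_l$. If $i<l<k$, add $(\alpha y/\beta)v_i$ to $v_l$. For every $y$, the pairs follow their strands through the crossing and keep their weights.

\textbf{Departure: the pairs are nested or disjoint, and $y=0$.} The matrix is already simple. Again the pairs follow their strands and keep their weights.

\textbf{Switch: the pairs are nested or disjoint, and $y\neq0$.} Add $y^{-1}v_k'$ to $v_{k+1}'$, turning it into $y^{-1}v_{k+1}$, and continue as follows:
\[
\begin{array}{lll}
\text{position} & \text{further change} & \text{new weights}\\ \hline
i<k<l \text{ (disjoint)} & \text{none} & (\alpha y,\ \beta y)\\
k<l<i \text{ (nested)} & v_i\mapsto v_i+\alpha(\beta y)^{-1}v_l & (\alpha y^{-1},\ \beta y)\\
l<i<k \text{ (nested)} & v_i\mapsto v_i+\beta(\alpha y)^{-1}v_l & (\alpha y,\ \beta y^{-1}).
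\end{array}
\]
The result is simple and has the same pairing as $\nu_{j-1}$.

Equation \eqref{eq:cusp} says that $\nu_m$ pairs the strands at each right cusp, with weights $\tau,1,\dots,1$. Thus the pairings arising from an augmentation form a normal ruling $\rho$. Let $W_\rho$ be the set of augmentations that yield $\rho$.

A sequence $(y_j)$ produces the pairings of $\rho$ exactly when $y_j=0$ at the departures and $y_j\neq0$ at the switches. On the set of such sequences, the $x_j$ are recovered recursively as regular functions. The final weight $w_D$ of a ruling disk $D$ is a product of one factor $y_j^{\pm1}$ for each switch on $D$. The two exponents of $y_j$ are equal at a disjoint switch and opposite at a nested one. If $D_1$ is the disk that ends at the top right cusp, the remaining equations are $\tau=w_{D_1}$ and $w_D=1$ for $D\neq D_1$.

Consider the graph whose vertices are the $c$ disks and whose edges are the $s$ switches. It is connected because $\leg$ is a knot. Choose a spanning tree rooted at $D_1$. Working inward from the leaves, we see that the $w_D$ with $D\neq D_1$, together with the $s-c+1$ variables outside the tree, form a basis of the group of Laurent monomials in the switch variables. Hence $W_\rho$ is the image of an injective regular map from
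\[(\ff^*)^{s-c+1}\times\ff^{\,r+c},\]
where $r$ is the number of returns and the last $c$ coordinates are the values at the right cusps.

The number of interlaced pairs of disks is zero at both ends of the plat. It rises by one at a departure and falls by one at a return. So $r=(m-s)/2$, and $\dim W_\rho=(m+s)/2+1$. This proves (1).

By the description of the basis, $\tau$ is constant on $W_\rho$ if and only if $\prod_Dw_D^{o_D}=1$ for some integers $o_D$ with $o_{D_1}=1$. This identity holds exactly when $o_D=-o_{D'}$ at each disjoint switch and $o_D=o_{D'}$ at each nested switch; by connectedness, all $o_D$ are then $\pm1$. Read $o_D=1$ as the counterclockwise orientation of $\partial D$ and $o_D=-1$ as the clockwise one. The conditions say that the two boundaries point in the same horizontal direction at every switch. Such a choice of orientations is the same as an orientation of $\leg$ for which all switches are positive. This proves (2).
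\end{proof}

\subsection{Homotopies of Augmentations}

The following facts are standard for graded augmentations \cite{bc,nrssz}. We verify them in our setting, where a homotopy may be non-zero on $t$.

\begin{lem}
\label{lem:homotopy}
There is a regular map $g\colon V\times\ff^{N+1}\to V$ such that, for all $\eps,\eta\in V$ and $h\in\ff^{N+1}$:
\begin{enumerate}
\item $g(\eps,0)=\eps$ and $g(\eps,h)(t)=\eps(t)$;
\item the derivative of $g(\eps,\cdot)$ at $0$ is the endomorphism $\partial^*$ of $\Der(\eps,\eps)=\ff^{N+1}$; and
\item $LCH(g(\eps,h),\eta)\cong LCH(\eps,\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h=(h_0,\dots,h_N)$. We construct an augmentation $\eps'$ and $H\in\Der(\eps,\eps')$ with $\eps+\eps'=H\partial$. On $\alg_0$, set $\eps'(t)=\eps(t)$ and $H(t)=h_0$. Given the construction on $\alg_{i-1}$, set
\[ H(a_i)=h_i,\qquad \eps'(a_i)=\eps(a_i)+H(\partial a_i). \]
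Then $\eps'(\partial a_i)=\eps(\partial a_i)+H(\partial^2a_i)=0$. Consequently $\eps+\eps'$ and $H\partial$ are both $(\eps,\eps')$-derivations on $\alg_i$. They agree on generators, so they are equal. Define $g(\eps,h)=\eps'$. Regularity, (1), and (2) can be read off from the recursion.

For (3), make $M=\ff^2$ into an $\alg$-bimodule, with $x$ acting on the left by $\left(\begin{smallmatrix}\eps(x)&H(x)\\0&\eps'(x)\end{smallmatrix}\right)$ and on the right by $\eta(x)$. Since $\eps+\eps'=H\partial$, the matrix $d=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ makes $M$ an acyclic differential bimodule. Let $\mathcal C$ be the complex of derivations $\theta\colon\alg\to M$ with $\theta(t)=0$, with differential $\theta\mapsto d\theta+\theta\partial$. The derivations that vanish on $\alg_i$ give a finite filtration of $\mathcal C$ by subcomplexes, and each successive quotient is isomorphic to $(M,d)$. Hence $\mathcal C$ is acyclic. The short exact sequence
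\[ 0\to\Der_0(\eps,\eta)\to \mathcal C\to\Der_0(\eps',\eta)\to0 \]
now yields (3).
\end{proof}

\subsection{The Component of a Filling}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may concatenate $L$ with the cobordism induced by a Legendrian isotopy. By the invariance of rulings, it therefore suffices to treat the resolution of a plat front. Put
\[ b=b_1(L),\qquad \kappa=\tfrac12(N+b+1). \]

By Theorem~\ref{thm:seidel}, the $N$-dimensional complex $\Der_0(\eps_1,\eps_1)$ has homology of dimension $b+1$, so its space of cycles has dimension $\kappa$. By Lemma~\ref{lem:square}, the larger complex $\Der(\eps_1,\eps_1)$ has the same cycles. Thus
\begin{equation}
\label{eq:kernel}
\dim\ker\bigl(\partial^*\colon\Der(\eps_1,\eps_1)\to\Der(\eps_1,\eps_1)\bigr)=\kappa.
\end{equation}
This kernel is cut out by the linearizations at $\eps_1$ of the equations $\eps(\partial a_i)=0$ defining $V$. Hence every irreducible closed subset of $V$ containing $\eps_1$ has dimension at most $\kappa$.

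Let $X\cong(\ff^*)^b$ be the torus of characters of $H_1(L)$, and define
\[ G\colon X\times\ff^{N+1}\to V,\qquad G(u,h)=g(\eps_u,h). \]
The closure $Z$ of the image of $G$ is irreducible and contains $\eps_1=G(1,0)$.

If $G(u,h)=\eps_1$, then $LCH(\eps_u,\eps_1)\cong LCH(\eps_1,\eps_1)$ by Lemma~\ref{lem:homotopy}(3), and Theorem~\ref{thm:seidel} forces $u=1$. So, as a set,
\[ G^{-1}(\eps_1)=\{1\}\times\{h: g(\eps_1,h)=\eps_1\}. \]
By Lemma~\ref{lem:homotopy}(2) and \eqref{eq:kernel}, this set has dimension at most $\kappa$ at the point $(1,0)$. On the other hand, every component of a non-empty fiber of $G$ has dimension at least $b+N+1-\dim Z$. Therefore
\[ \dim Z\geq b+N+1-\kappa=\kappa. \]

Being irreducible, $Z$ lies in the closure $\overline{W}_\rho$ of some stratum. That closure is irreducible and contains $\eps_1$, so its dimension is at most $\kappa$. We conclude that $Z=\overline{W}_\rho$ and $\dim W_\rho=\kappa$. Proposition~\ref{prop:strata}(1) now gives $\chi(\rho)=1-b=\chi(L)$.

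Finally, $G(u,h)$ sends $t$ to $u([\leg])$. Hence $\eps\mapsto\eps(t)$ is constant on $Z$ if and only if $[\leg]=0$ in $H_1(L)$, that is, if and only if $L$ is orientable. Since $W_\rho$ is dense in $Z$, Proposition~\ref{prop:strata}(2) completes the proof.
\end{proof}

\section{Constraints on the Euler Number}
\label{sec:euler}

In applications, we will use Theorem~\ref{thm:main} in the following form.

\begin{cor}
\label{cor:poly}
Let $L$ be a filling of a knot $K$, let $b=b_1(L)$, and let $\overline{\tb}(K)$ be the maximal Thurston-Bennequin number.
\begin{enumerate}
\item The monomial $z^b$ appears in $R^o_K$ if $L$ is orientable, and in $R_K-R^o_K$ if it is not.
\item We have $e(L)=b-1-\overline{\tb}(K)$ and $b\equiv-1-\overline{\tb}(K)\pmod4$.
\end{enumerate}
In particular, the fillings of all Legendrian representatives of $K$ together realize at most $1+\frac14\deg R_K$ normal Euler numbers.
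\end{cor}

\begin{proof}
Part (1) combines Theorems~\ref{thm:main} and~\ref{thm:rutherford}. The same theorems show that the boundary of $L$ has maximal $\tb$, so (2) follows from \eqref{eq:tb} and \eqref{eq:whitney}. Thus $e(L)$ is determined by $b$, which lies between $0$ and $\deg R_K$ in a fixed class modulo $4$.
\end{proof}

\section{Plus-Adequate Knots}
\label{sec:adequate}

The fillings needed in this section were constructed in \cite{ccrsy}. Our task is to control all the others.

\begin{proof}[Proof of Theorem~\ref{thm:adequate}]
A plus-adequate knot that is not positive has a non-orientable filling by \cite[Theorem 5.1]{ccrsy}. A positive knot $K$ has a front that admits a ruling and has only positive crossings \cite{tanaka,hs}. Every ruling of that front is oriented, so $R_K=R_K^o$. By Corollary~\ref{cor:poly}(1), every filling of $K$ is orientable.
\end{proof}

\begin{rem}
This application does not need the dimension count. It also follows from the existence of $\Phi_L$ together with \cite[Theorem 1.2]{leverson}. The proofs of Theorems~\ref{thm:alternating} and~\ref{thm:torus}, by contrast, depend on the equality $\chi(\rho)=\chi(L)$.
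\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:alternating}]
By \cite{ng:khovanov}, the reduced alternating diagram is realized by a front in which the set of all crossings is a normal ruling. If this front has $c$ right cusps and $n_+$ positive crossings, then $\sigma(K)=c-n_+-1$; see also the proof of \cite[Proposition 5.2]{ccrsy}. No ruling has more switches than this one, so
\begin{align*}
\deg R_K&=n_++n_--c+1=n_--\sigma(K),\\
\overline{\tb}(K)&=n_+-n_--c=-n_--\sigma(K)-1.
\end{align*}
Let $L$ be a filling and $b=b_1(L)$. Corollary~\ref{cor:poly} gives $b\leq n_--\sigma(K)$ and $e(L)=b+n_-+\sigma(K)$. Substituting the latter into \eqref{eq:gl}, we find
\[ \tfrac12\bigl(b+n_--\sigma(K)\bigr)\leq b. \]
Hence $b=n_--\sigma(K)$ and $e(L)=2n_-$.

If $n_->0$, then $e(L)\neq0$, so $L$ is non-orientable. If $n_-=0$, then $L$ is orientable by Theorem~\ref{thm:adequate}. Lastly, \eqref{eq:gl} shows that any smooth surface bounded by $K$ with normal Euler number $2n_-$ has $b_1\geq n_--\sigma(K)$.
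\end{proof}

\begin{rem}
It is suggested in \cite{ccrsy} that every non-orientable filling minimizes $b_1$ for its normal Euler number. For general knots this fails, by an example from the same paper. The twice iterated Whitehead double in \cite[Theorem 4.3]{ccrsy} has both a genus one orientable filling and a filling with $(b_1,e)=(6,4)$. The connected sum of the first with two unknotted projective planes of Euler number $2$ is a smooth non-orientable surface with $(b_1,e)=(4,4)$.
\end{rem}

\section{Torus Knots}
\label{sec:torus}

The proof of Theorem~\ref{thm:torus} has two steps. Theorem~\ref{thm:main} shows that a filling of a negative torus knot must be a M\"obius band with a specific Euler number, and \eqref{eq:oss} shows that no such smooth band exists when $q>2$. The use of $\upsilon$ to constrain the pairs $(b_1,e)$ for torus knots follows Allen \cite{allen} and Sabloff \cite{sabloff:torus}.

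\begin{lem}
\label{lem:upsilon}
If $m,q\geq3$ are coprime, then $mq-4|\upsilon(T(m,q))|\geq3$.
\end{lem}

\begin{proof}
For coprime $m>q\geq1$, the recursion of Feller and Krcatovich \cite{fk} and the computation for $T(q+1,q)$ in \cite{oss:upsilon} give
\[ \upsilon(T(m,q))=\upsilon(T(m-q,q))-\lfloor q^2/4\rfloor. \]
In particular, $\upsilon\leq0$ on positive torus knots. The symmetric function $\omega(m,q)=mq+4\upsilon(T(m,q))$ satisfies $\omega(j,1)=j$ and
\[ \omega(m,q)=\omega(m-q,q)+\begin{cases}1&q\text{ odd},\\0&q\text{ even}.\end{cases} \]
It follows that $\omega(j,2)=2$ for all odd $j$.

Starting from $(m,q)$, repeatedly subtract the smaller entry from the larger until one entry is less than $3$. No step increases $\omega$. The process ends at $\{j,1\}$ or $\{j,2\}$ with $j\geq3$. In the first case, $\omega(m,q)\geq j\geq3$. In the second, $j$ is odd and the preceding pair is $\{j+2,j\}$, so $\omega(m,q)\geq\omega(j+2,j)=3$.
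\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
If $p>0$, the knot is positive. If $p<0$ and $q=2$, it is alternating and not positive. Theorem~\ref{thm:adequate} settles both cases.

Now let $p<0$ and $q>2$, and suppose that $K=T(p,q)$ has a filling $L$. Its boundary has a ruling, so the Kauffman bound is sharp for $K$. We have $\overline{\tb}(K)=pq$ by \cite{eh}. For $q$ odd, the Kauffman bound is not sharp \cite{ef}, which is a contradiction; this case is \cite[Theorem 1.5(3)]{ccrsy}.

For $q$ even, the proof of \cite[Lemma 6.1]{ccrsy} shows that $R_K(z)=z$. By Corollary~\ref{cor:poly}, we get $b_1(L)=1$ and $e(L)=|p|q$. Mirroring does not change $|\upsilon|$, so \eqref{eq:oss} reads
\[ |p|q-4|\upsilon(T(|p|,q))|\leq2. \]
This contradicts Lemma~\ref{lem:upsilon}.
\end{proof}

\section{Pretzel Knots}
\label{sec:pretzel}

We construct fillings, compute ruling polynomials, and then prove Theorem~\ref{thm:pretzel} and Proposition~\ref{prop:exceptional}.

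In this section, $\sigma$ denotes the positive generator of the two-strand braid group. A pretzel column with entry $x$ is the braid $\sigma^x$, read along the column. We will use the following elementary facts about the orientation of a pretzel knot. If all entries are odd, then the strands of every column are antiparallel. Otherwise, exactly one entry is even and the strands of each odd column are parallel. If, in addition, there are three columns, then the strands of the even column are antiparallel.

\subsection{Fronts and Fillings}

Maximal fronts for most $3$-strand pretzel knots were found by Ng; see \cite[\S7]{ccrsy}. We describe fronts for any number of strands by words, read from left to right. The letters $l_i$, $r_i$, and $\sigma_i$ denote a left cusp, a right cusp, and a crossing in positions $i$ and $i+1$. The Legendrian Reidemeister moves include
\begin{equation}
\label{eq:moves}
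l_i\sigma_{i\pm1}r_i=1,\qquad \sigma_i\sigma_{i+1}r_i=r_{i+1},\qquad \sigma_{i+1}\sigma_ir_{i+1}=r_i,
\end{equation}
and their left-right reflections. A \dfn{band} is a pair of adjacent strands. To \dfn{pinch} a band is to replace a segment of it by a right cusp followed by a left cusp. The original front is recovered by attaching a Lagrangian $1$-handle \cite{ehk}, which is oriented exactly when the strands are antiparallel.

Consider the tangles
\[ S=l_1\sigma_2r_3,\qquad Y=l_2\sigma_1\sigma_3\sigma_2. \]
The first takes one band to one band and is smoothly isotopic to $\sigma^{-1}$. The second takes one band to two. By \eqref{eq:moves},
\begin{equation}
\label{eq:retract}
l_1S=l_1,\qquad Yr_1=l_2\sigma_3r_2=1,\qquad Yr_3=l_2\sigma_1r_2=1.
\end{equation}

Let $Y_n$ be the tangle from one band to $n$ bands obtained by applying $Y$ repeatedly to the lowest band, and let $\overline Y_n$ be its left-right reflection. Let $\widehat\Delta$ be the positive half twist on $n$ strands, with each strand doubled in the plane. For $h\geq2$ and $j_1,\dots,j_n\geq0$, form the two-strand tangle
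\[ \Theta=Y_n\;\widehat\Delta^{\,h-2}\;(S^{j_1},\dots,S^{j_n})\;\overline Y_n, \]
where $S^{j_i}$ is placed in the $i$th band.

For $k\geq0$, let $\leg(k,h,j)$ be the rainbow closure of $\sigma^k\Theta$, that is, its closure by two nested arcs with two cusps each. Let $\leg(-2,h,j)$ be the result of inserting $\Theta$ into the two lower strands of the $2$-copy of the standard unknot. Since the standard unknot has $\tb=-1$, this is smoothly the closure of $\sigma^{-2}\Theta$.

\begin{lem}
\label{lem:front}
The front $\leg(k,h,j)$ represents $P(k+h,-h-j_1,\dots,-h-j_n)$. Pinching its bands just after $\widehat\Delta^{\,h-2}$ has the following effects, up to Legendrian isotopy.
\begin{enumerate}
\item If $k=-2$, pinching all $n$ bands gives the maximal unknot.
\item If $k\geq0$ and $j_m=0$, pinching all bands but the $m$th gives the rainbow closure $\leg_k$ of $\sigma^k$.
\item If $k=0$, pinching all $n$ bands gives a front with no ruling.
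\end{enumerate}
\end{lem}

\begin{proof}
Smoothly, a cusp absorbs an adjacent crossing of its two branches, so $Y$ is isotopic to $l_2\,\sigma_2\sigma_1\sigma_3\sigma_2$. This is a planar splitting of one band into two, followed by a crossing of the two bands. Sliding splittings back through such crossings, we see that $Y_n$ is a planar splitting into $n$ bands followed by $\widehat\Delta$. The reflected statement holds for $\overline Y_n$. Thus $\Theta$ contains $h$ copies of $\widehat\Delta$ in all.

Now $\widehat\Delta$ is the half twist on all $2n$ strands, multiplied by $\sigma^{-1}$ in each band. Turning the planar splitting over trades a half twist on all $2n$ strands for a copy of $\sigma$ on the incoming band. Doing this $h$ times produces the stated pretzel diagram.

When the $i$th band is pinched, the new right cusp retracts through $\widehat\Delta^{\,h-2}$ by \eqref{eq:moves} and then cancels a copy of $Y$ by \eqref{eq:retract}. Likewise, the new left cusp absorbs $S^{j_i}$ and cancels a reflected copy of $Y$. The result is a front of the same form with one band fewer. Repeating this proves (2).

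If the last band is pinched as well, we are left with the closure of a single pinched band, which is an unknot with three right cusps. For $k=-2$, it has two crossings, both positive, so $\tb=-1$ and it is the maximal unknot \cite{eliashberg-fraser}. For $k=0$, it has no crossings, and hence no ruling.
\end{proof}

The link $\leg_0$ is filled by two disks. For $k\geq1$, the link $\leg_k$ has a connected orientable decomposable filling that induces the braid orientation \cite{ehk}.

\subsection{The Kauffman Polynomial}

Extreme terms of the Kauffman polynomial for several families of $3$-strand pretzel knots were computed by Lee and Jin \cite{lj}. We need the entire leading coefficient, for any number of strands. All degrees below are degrees in $a$.

Define $f_x\in\zz[z]$ for $x\in\zz$ by $f_0=0$, $f_1=1$, and $f_{x+1}=zf_x+f_{x-1}$. Multiply tangles by placing them side by side, and write $\br{W}$ for the polynomial of the pretzel closure of a tangle $W$. Let $C_x$ be the vertical column with entry $x$. Put $E=C_0$, $J=C_{-1}$, and $\delta=1+(a-a^{-1})/z$. The skein relations give
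\begin{gather*}
C_{x+1}-C_{x-1}=z(C_x-a^{-x}),\\
E^2=\delta E,\qquad EJ=JE=a^{-1}E,\qquad J^2=1+zJ-za^{-1}E.
\end{gather*}
By induction, for $p\geq1$ we have $C_{-p}=\gamma_p+Q_p$, where
\begin{equation}
\label{eq:column}
\gamma_p=z\sum_{i=1}^{p-1}f_{-i}\,a^{p-i},\qquad Q_p=f_{-p}J+f_{1-p}E.
\end{equation}

We also have $\br{C_x}=a^{-x}$ and $\br{C_xC_y}=\lambda_{x+y}$, where $\lambda_x$ is the polynomial of the closure of $\sigma^x$. Starting from $\lambda_0=\delta$ and $\lambda_1=a$, the recursion shows that $\lambda_x$ has leading term $af_{x+1}/z$ for all $x\geq0$. In particular, $\leg_k$ has $f_{k+1}(1)$ rulings by Theorem~\ref{thm:rutherford}.

Fix $q\geq2$. From $f_{-p}f_q+f_{1-p}f_{q+1}=f_{q+1-p}$ we obtain
\begin{equation}
\label{eq:one-factor}
\br{C_qQ_p}=f_{-p}\lambda_{q-1}+f_{1-p}\lambda_q=\frac{f_{q+1-p}}{z}\,a+(\text{terms of degree}\leq0).
\end{equation}
A product of $i\geq1$ factors equal to $E$ or $J$ is a combination of $1$, $E$, and $J$ with coefficients of degree at most $i-1$. Hence
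\begin{equation}
\label{eq:many-factors}
\deg_a\br{C_qQ_{p_1}\cdots Q_{p_i}}\leq i.
\end{equation}

\begin{lem}
\label{lem:kauffman}
Let $K$ be as in Theorem~\ref{thm:pretzel}, and let $\mu_x$ be the number of indices $i$ with $p_i=x$. The leading coefficient of the Kauffman polynomial of $K$ is
\[
\mu_p\,z^{n-2}f_{q+1-p}\quad\text{if } p\leq q,\qquad\quad z^n+\mu_{q+2}\,z^{n-2}\quad\text{if } p\geq q+2.
\]
\end{lem}

\begin{proof}
Put $M=\sum_i(p_i-1)$ and expand
\[ \br{C_qC_{-p_1}\cdots C_{-p_n}}=\sum_{I\subset\{1,\dots,n\}}\ \Bigl(\prod_{i\notin I}\gamma_{p_i}\Bigr)\Bigl\langle C_q\prod_{i\in I}Q_{p_i}\Bigr\rangle. \]
The summand for $I=\emptyset$ has leading term $z^na^{M-q}$. By \eqref{eq:many-factors}, any other summand has degree at most $M-\sum_{i\in I}(p_i-2)$. For $I=\{i\}$, the coefficient in that degree is $z^{n-2}f_{q+1-p_i}$ by \eqref{eq:one-factor}. Since $K$ is a knot, at most one $p_i$ equals $2$, so the summands with $|I|\geq2$ have degree less than $M-p+2$.

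If $p\leq q$, the top degree is therefore $M-p+2$, and it is attained by the singletons with $p_i=p$. If $p\geq q+2$, the top degree is $M-q$, and it is attained by $I=\emptyset$ and by the singletons with $p_i=q+2$. As $f_{-1}=1$, the lemma follows.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem~\ref{thm:pretzel}]
In each case we first construct a filling. Theorem~\ref{thm:rutherford} then identifies $R_K$ with the polynomial in Lemma~\ref{lem:kauffman}.

\textbf{Case 1: $p\geq q+2$.} Take $k=-2$, $h=q+2$, and $j_i=p_i-h$. Lemma~\ref{lem:front}(1) gives a decomposable filling $L$ made of a disk and $n$ handles, so $b_1(L)=n$.

If some entry is even, then some $p_i$ is odd and its band has parallel strands, so $L$ is non-orientable. If all entries are odd, then all handles are oriented, so $L$ is orientable. In that case $R_K=z^n+\mu_{q+2}z^{n-2}$, and $z^n$ appears in $R_K^o$ by Corollary~\ref{cor:poly}(1). A non-orientable filling would therefore have $b_1=n-2$. This is impossible, because all fillings of $K$ have the same $b_1$ modulo $4$ by Corollary~\ref{cor:poly}(2).

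\textbf{Case 2: $p\leq q$.} Take $k=q-p$, $h=p$, and $j_i=p_i-p$, and write $\leg=\leg(k,h,j)$. For each index $m$ with $p_m=p$, Lemma~\ref{lem:front}(2) and the filling of $\leg_k$ give a decomposable filling $L_m$ of $\leg$. It is orientable exactly when the $n-1$ pinched bands are antiparallel and, if $k>0$, the strands of the column $q$ are parallel.

If all entries are odd, this happens exactly when $p=q$. If one entry is even, it happens exactly when $n=2$ and the pinched band is the even one, which means that $\max(p_1,p_2)$ is even. Thus $L_m$ is non-orientable unless condition (1) or (2) of the theorem holds.

Suppose that one of these conditions holds. Then all crossings of $\leg_k$ are positive for the orientation induced from $\leg$, so its $f_{k+1}(1)$ rulings are oriented. Carry them through the isotopy, and then across the oriented handles by merging the two ruling disks at each pinch. For each $m$, this gives $f_{k+1}(1)$ distinct oriented rulings of $\leg$. In all of them, the two strands of each band other than the $m$th are paired with each other at the site of the pinch.

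A ruling that arose from two different indices $m$ would pair the strands of all $n$ bands. It would then descend to the front in which all bands are pinched. Two indices are available only under condition (1), where $k=0$, so Lemma~\ref{lem:front}(3) excludes this.

We have found $\mu_pf_{k+1}(1)=R_K(1)$ distinct oriented rulings, which accounts for all rulings of $\leg$. Hence $R_K=R_K^o$, and every filling is orientable by Corollary~\ref{cor:poly}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exceptional}]
Since $\br{C_qC_{-q-1}}=\lambda_{-1}=a^{-1}$, the polynomial of the standard diagram of $K$ is
\begin{equation}
\label{eq:exceptional}
\gamma_ra^{-1}+\gamma_{q+1}\br{C_qQ_r}+\br{C_qQ_{q+1}Q_r}.
\end{equation}
By \eqref{eq:many-factors}, the last two terms have degrees at most $q+1$ and $2$, respectively.

\textbf{Case 1: $r\geq q+4$.} The leading term of \eqref{eq:exceptional} is $za^{r-2}$. By Corollary~\ref{cor:poly}, any filling has $b_1=1$, and so is a M\"obius band.

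For existence, note that the links $P(q,-q-1,x)$ are obtained from the unknot $P(q,-q-1)$ by attaching bands along one fixed arc, with $x$ recording the twisting. Move the unknot to the maximal Legendrian unknot by an ambient isotopy, and make the arc Legendrian. Ambient surgery along the arc \cite{dr:surgery} gives a Legendrian $P(q,-q-1,x_0)$ for some integer $x_0$, with a band that can be pinched to recover the maximal unknot. Insert $j$ copies of $S$ just to the right of the pinch. This yields $P(q,-q-1,x_0-j)$, and by \eqref{eq:retract} it does not change the pinched link. Hence $K$ is fillable whenever $r\geq-x_0$.

\textbf{Case 2: $r\leq q+3$.} If $q=2$, then $K$ is $T(-4,3)$ or $T(-5,3)$, and Theorem~\ref{thm:torus} applies. Let $q\geq3$. Using $\br{C_qQ_r}=\lambda_{q-r}-\gamma_ra^{-q}$ and $\lambda_{-i}=\gamma_i+f_{-i}a^{-1}+f_{1-i}\delta$, we compute:
\[
\begin{array}{c|c|c}
r & \br{C_qQ_r} & \text{leading term of \eqref{eq:exceptional}}\\ \hline
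q+1 & -z+\cdots & -z^2a^q\\
q+2 & z^{-1}a+\cdots & a^{q+1}\\
q+3 & -a-(z^3+2z)+\cdots & -(z^4+2z^2)a^q
\end{array}
\]
Here the dots stand for terms of lower degree.

Ruling polynomials have non-negative coefficients. So in the first and last rows, no representative of $K$ has a ruling, and $K$ is not fillable. In the middle row, a filling would be a disk by Corollary~\ref{cor:poly}, and its boundary would have $\tb=-1$. But here $q$ is odd and the standard diagram has writhe $q+(q+1)-(q+2)=q-1$. Theorem~\ref{thm:rutherford} then gives $\tb=-3$, a contradiction.
\end{proof}

\end{document}
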